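# Parabolic induction in chamber homology for all reductive p-adic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crisp proved that, for $\mathrm{SL}_2$, the map induced by parabolic induction on chamber homology is given on chains by Dat's parahoric induction. We compute this map on chains for every connected reductive $p$-adic group, every parabolic subgroup $P$ and every degree. We also extend the formula to the whole Hochschild homology of the Hecke algebra. The answer is parahoric induction minus an explicit correction term. The correction vanishes when $P$ is minimal. For split, simply connected, almost simple groups it cannot be omitted for any other proper $P$. As an application we prove Crisp's conjectures on Clozel's formula and on Bernstein idempotents in higher homology.

## 1. Introduction

Let $G$ be the group of points of a connected reductive group over a finite extension of $\mathbb Q_p$. Let $P=MN$ and $\bar P=M\bar N$ be opposite parabolic subgroups. Representations are smooth and complex.

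Write $HH_*(G)$ for the Hochschild homology of the Hecke algebra $\mathcal H(G)$. Normalised parabolic induction $i=i_P$ and Jacquet restriction $r=r_P$ induce maps between $HH_*(M)$ and $HH_*(G)$ [C2, §2]. Locally constant class functions act on $HH_*(G)$ [BB]. In particular, the set $G_c$ of compact elements defines the *compact part* $HH_*(G)_c=1_{G_c}HH_*(G)$.

Let $X$ be the extended building of $G$, and $Y\subset X$ that of $M$. Fix a $G$-invariant, locally finite polyhedral subdivision of the facets of $X$ such that the stabiliser $G_\sigma$ of each cell $\sigma$ fixes $\sigma$ pointwise. For simply connected semisimple $G$ the usual cells will do. Orient the cells $G$-invariantly. The *chamber complex* is
$$C^G_*(X)=\bigoplus_{\sigma\in G\backslash X}R(G_\sigma),$$
where $R$ denotes the complexified representation ring and the boundary is given by induction to faces. Its homology is $HH_*(G)_c$ [HN, Sc]. The problem is to describe $i$ as a chain map $C^M_*(Y)\to C^G_*(X)$.

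### 1.1 Previous results

To my knowledge, the best previous results are these.

- Dat [D1, (1.4)] solved the problem in degree $0$ for minimal $P$, using parahoric induction. He suggested that his formula is special to minimal $P$.
- Crisp [C1] solved it for $\mathrm{SL}_2$, and for the diagonal torus of $\mathrm{SL}_n$ in degrees $0$ and $n-1$. He expected that larger Levi subgroups would need new tools. Crisp, Meir and Onn [CMO] later showed that parahoric induction fails the Mackey formula for the Siegel Levi subgroup of $\mathrm{Sp}_4$.
- The map $r$ on Hochschild homology is known in general [Ni, C2]. Its chamber version is given in [C1] for $\mathrm{SL}_n$, with the remark that the method is general.
- Clozel's formula and the commutation of Bernstein idempotents with $1_{G_c}$ are known in degree $0$ [Cl, D2, He]. Crisp [C2] proved both in all degrees for $\mathrm{SL}_2$, proved the second in top degree for split groups, and conjectured both in general.
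- Solleveld [So] computed $HH_*(G)$ in terms of differential forms. His introduction also sketches an identification of the compact part with the locally constant forms, which is closely related to the second conjecture.

### 1.2 New results

The main theorem uses three ingredients.

**A larger complex.** In §2 we embed $C_*^G(X)$ in a complex $\mathcal K_*(G)$ that computes all of $HH_*(G)$. It is spanned by symbols $[\sigma;\pi,T]$, where $\pi$ is a finite-dimensional representation of $G_\sigma$ and $T\in\operatorname{End}_G(\operatorname{ind}_{G_\sigma}^G\pi)$. The chamber complex is spanned by the symbols $[\sigma;\pi]=[\sigma;\pi,1]$. We construct an explicit chain retraction $\Theta:\mathcal K_*(G)\to C^G_*(X)$ from the action of $G$ on $X$.

**Parahoric induction.** For a cell $\sigma\subset Y$, let $G_\sigma^+$ be the pro-unipotent radical of its parahoric subgroup. Put
$$L=M\cap G_\sigma,\qquad U=N\cap G_\sigma,\qquad \bar U=\bar N\cap G_\sigma^+ .$$
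Write $e_K$ for the Haar probability measure of a compact group $K$. Dat's parahoric induction of a finite-dimensional representation $\rho$ of $L$ is
$$I_\sigma\rho=\mathcal H(G_\sigma)e_{\bar U}e_U\otimes_L\rho .$$

**A Hecke operator.** Choose a central cocharacter of $M$ with positive weights on $\operatorname{Lie}N$, and let $a$ be its value at the inverse of a uniformiser. On
$$Q_\rho=\operatorname{ind}_{G_\sigma}^GI_\sigma\rho=\mathcal H(G)e_{\bar U}e_U\otimes_L\rho$$
define $t(\phi\otimes v)=\phi\, a\,e_U\otimes v$. Proposition 3 shows that for large $n$
$$Q_\rho=\operatorname{im}t^n\oplus\ker t^n,\qquad \operatorname{im}t^n\cong i(\operatorname{ind}_L^M\rho)\ \text{ canonically}.\tag{1}$$
Let $\nu_\rho$ be the projection of $Q_\rho$ onto $\ker t^n$.

**Theorem A.** *Let $G$ and $P$ be arbitrary.*

1. *The formula*
$$\widetilde{\mathbf I}\,[\sigma;\rho,T]=[\sigma;I_\sigma\rho,\ i(T)\oplus0]$$
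*defines a chain map $\mathcal K_*(M)\to\mathcal K_*(G)$ that induces $i$ on $HH_*$ in all degrees.*

2. *The map $i$ sends $HH_*(M)_c$ into $HH_*(G)_c$. On chamber homology it is induced by the chain map*
$$\mathbf I\,[\sigma;\rho]=[\sigma;I_\sigma\rho]-\Theta[\sigma;I_\sigma\rho,\nu_\rho].$$

3. *We have $\nu_\rho=0$ if $P$ is minimal, and also if $\rho$ is trivial on $M\cap G_\sigma^+$. In particular, for minimal $P$, parahoric induction is a chain map and induces $i$ in every degree.*

4. *Let $G$ be split, simply connected and almost simple, and let $P$ be proper and not minimal. Then there are a vertex $x\in Y$ and a representation $\rho$ for which the correction term is nonzero in $H_0$.*

For restriction, write $\pi_\tau$ for the representation of $G_\tau$ obtained by transporting $\pi$ from $\sigma$ to a cell $\tau\in G\sigma$. Put $N_\tau=N\cap G_\tau$. We will see that
$$r(\operatorname{ind}_{G_\sigma}^G\pi)=\bigoplus_\tau\operatorname{ind}_{M_\tau}^M\pi_\tau^{N_\tau},\tag{2}$$
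where $\tau$ runs over representatives of the finitely many $M$-orbits of cells of $Y$ in $G\sigma$.

**Theorem B.** *The formula*
$$\widetilde{\mathbf R}\,[\sigma;\pi,T]=\sum_\tau[\tau;\pi_\tau^{N_\tau},r(T)_{\tau\tau}],$$
*where $r(T)_{\tau\tau}$ are the diagonal blocks for (2), defines a chain map that induces $r$. It restricts to the map $[\sigma;\pi]\mapsto\sum_\tau[\tau;\pi_\tau^{N_\tau}]$ of chamber complexes.*

Let $\Omega_P\subset M$ be the set of $m$ for which all eigenvalues of $\operatorname{Ad}m$ on $\operatorname{Lie}N$, $\operatorname{Lie}M$ and $\operatorname{Lie}\bar N$ have absolute value $>1$, $=1$ and $<1$ respectively. Let $\Omega_P^G$ be the union of its $G$-conjugates.

**Theorem C (Crisp's conjectures).** *The following hold on the Hochschild and cyclic homology of $\mathcal H(G)$, in all degrees.*

1. *For every parabolic subgroup $P'$ with Levi factor $M$, we have $i_P\,1_{\Omega_P}\,r_{P'}=1_{\Omega_P^G}$. Hence Clozel's formula holds:*
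$$\sum_{P\ \mathrm{standard}}i_P\,1_{\Omega_P}\,r_{\bar P}=1.$$
2. *Every idempotent in the Bernstein centre commutes with $1_{G_c}$.*

Theorem C uses Solleveld's theorem. Theorems A and B do not.

The method is to construct the chain maps with coefficients in an arbitrary bimodule. Dimension shifting then reduces their identification to degree $0$. The induction map is obtained by averaging Bernstein's canonical lift over a cell stabiliser. This use of canonical lifts is modelled on the constant term for symmetric spaces [KT, La], and is related to the Bernstein map of [BK].

## 2. A model for Hochschild homology

### 2.1 Coefficients

We regard $\mathcal H=\mathcal H(G)$ as the ideal of locally constant measures in the algebra $\mathcal D(G)$ of compactly supported distributions. A *bimodule* is a smooth representation of $G\times G$, written with left and right actions. Let $\mathcal P(G)$ be the category of finitely generated projective representations.

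For a bimodule $W$ and $Q,Q'\in\mathcal P(G)$, put
$$W(Q,Q')=\operatorname{Hom}_G(Q,W\otimes_GQ').$$
For idempotents $e,e'\in\mathcal H$ we have $W(\mathcal He,\mathcal He')=eWe'$. In this way bimodules are equivalent to bilinear functors on $\mathcal P(G)^{\rm op}\times\mathcal P(G)$, and $\mathcal H$ corresponds to $\operatorname{Hom}_G$.

The Hochschild complex with coefficients in $W$ has terms
$$\bigoplus W(Q_0,Q_1)\otimes\operatorname{Hom}_G(Q_1,Q_2)\otimes\dots\otimes\operatorname{Hom}_G(Q_n,Q_0).\tag{3}$$
It computes the left derived functors of the conjugation coinvariants $W\mapsto W_{\operatorname{Ad}G}$. The class of $T\in W(Q,Q)$ in degree $0$ is its Hattori–Stallings trace $\operatorname{tr}_QT$. For $W=\mathcal H$ we obtain $HH_*(G)$, and functors act on it through (3); see [C2, §2].

Projective bimodules are projective for the conjugation action, since they are summands of sums of permutation modules $\mathbb C[G/K\times G/K]$ with $K$ compact open. So (3) computes the smooth group homology $H_*(G,W)$. This is the identification of [BB]. Under it, class functions act by multiplication on the coefficient module $\mathcal H$.

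The cellular chain complex $C_*(X)$ is a projective resolution of $\mathbb C$. Hence $H_*(G,W)$ is also the homology of
$$\mathcal K_*(G;W)=(C_*(X)\otimes W)_G=\bigoplus_{\sigma\in G\backslash X}W_{\operatorname{Ad}G_\sigma}.$$
This complex is exact as a functor of $W$. Put $\mathcal K_*(G)=\mathcal K_*(G;\mathcal H)$. For $M$ we use $Y$ in place of $X$.

### 2.2 Symbols

Let $\pi$ be a finite-dimensional representation of $G_\sigma$, and let $Q=\operatorname{ind}_{G_\sigma}^G\pi$. An element
$$T\in W(Q,Q)=\operatorname{Hom}_{G_\sigma}(\pi,W\otimes_{G_\sigma}\pi)$$
has a Hattori–Stallings trace $\operatorname{tr}_\pi T\in W_{\operatorname{Ad}G_\sigma}$, taken over $G_\sigma$. Define
$$[\sigma;\pi,T]=\sigma\otimes\operatorname{tr}_\pi T .$$
If $\pi=\mathcal H(G_\sigma)e$ and $T$ corresponds to $w\in eWe$, this symbol is $\sigma\otimes w$. Such symbols span $\mathcal K_*(G;W)$.

We use three rules. The first is additivity of traces. It reduces the other two to the case $\pi=\mathcal H(G_\sigma)e$, where they are immediate.

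- **(S1)** If $\pi=\bigoplus_j\pi_j$, then $[\sigma;\pi,T]=\sum_j[\sigma;\pi_j,T_{jj}]$.
- **(S2)** Viewing $\pi$ as a subspace of $Q$, we have $[g\sigma;g\pi,T]=[\sigma;\pi,T]$. With $[\sigma:\sigma']$ denoting incidence numbers,
$$\partial[\sigma;\pi,T]=\sum_{\sigma'}[\sigma:\sigma']\,[\sigma';\operatorname{ind}_{G_\sigma}^{G_{\sigma'}}\pi,T].$$
- **(S3)** If $\sigma$ is a vertex, the class of $[\sigma;\pi,T]$ in $H_0$ is $\operatorname{tr}_QT$.

The map $\pi\mapsto\operatorname{tr}_\pi1$ identifies $R(G_\sigma)$ with $\mathcal H(G_\sigma)_{\operatorname{Ad}G_\sigma}$. Thus $C^G_*(X)\subset\mathcal K_*(G)$ is the complex of coinvariants of
$$D_*=\bigoplus_{\sigma\subset X}\sigma\otimes\mathcal H(G_\sigma)\ \subset\ C_*(X)\otimes\mathcal H .$$
The complex $D_*$ is the projective resolution of $1_{G_c}\mathcal H$ used in [HN, Sc]. The inclusion therefore induces their isomorphism of chamber homology with $HH_*(G)_c$.

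### 2.3 The retraction

For $g\in G_c$, the fixed set $X^g$ is a nonempty convex subcomplex, hence contractible. We define a map of augmented complexes $\theta_g:C_*(X)\to C_*(X^g)$ by induction on degree, starting with the identity of $\mathbb C$ in degree $-1$.

If $\sigma\subset X^g$, put $\theta_g\sigma=\sigma$. Otherwise, take the least integer $k\ge0$ for which the equation $\partial c=\theta_g\partial\sigma$ has a solution supported on the cells of $X^g$ within distance $k$ of $\sigma$. Let $\theta_g\sigma$ be the solution of this kind with least $\ell^2$-norm.

For $g\notin G_c$, put $\theta_g=0$. Write $\theta_g\sigma=\sum_\tau\theta_{\tau\sigma}(g)\tau$ and set
$$\Theta(\sigma\otimes f)=\sum_\tau\tau\otimes\theta_{\tau\sigma}f ,$$
where $\theta_{\tau\sigma}f$ is the pointwise product.

**Lemma 1.** *$\Theta$ is a chain retraction $\mathcal K_*(G)\to C_*^G(X)$ and induces $1_{G_c}$ on homology.*

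*Proof.* The set $G_c$ is open and closed. For $g\in G_c$, the chain $\theta_g\sigma$ is determined by the action of $g$ on a finite subcomplex. So it is locally constant in $g$, and the sum defining $\Theta$ is finite. Each $\theta_{\tau\sigma}$ is supported in $G_\tau$. The construction involves no choices, so $\theta_{hgh^{-1}}=h\theta_gh^{-1}$.

Thus $\Theta$ is an equivariant chain map $C_*(X)\otimes\mathcal H\to D_*$. It is the identity on $D_*$, and it covers $f\mapsto1_{G_c}f$. Now take coinvariants. ∎

### 2.4 Recognising the map induced by a functor

Let $\Phi:\mathcal P(G_1)\to\mathcal P(G_2)$ be a linear functor. For a $G_2$-bimodule $W$, define a $G_1$-bimodule $\Phi^*W$ by
$$(\Phi^*W)(Q,Q')=W(\Phi Q,\Phi Q').$$
This is exact in $W$. The rule $T\mapsto\Phi(T)$ gives a bimodule map $\eta:\mathcal H(G_1)\to\Phi^*\mathcal H(G_2)$.

**Lemma 2.** *Let $c_W:\mathcal K_*(G_1;\Phi^*W)\to\mathcal K_*(G_2;W)$ be a chain map, natural in $W$. Suppose that on $H_0$ it sends $\operatorname{tr}_QT$ to $\operatorname{tr}_{\Phi Q}T$, for a spanning set of such traces. Then $c_{\mathcal H(G_2)}\circ\eta$ induces $HH_*(\Phi)$.*

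*Proof.* On the complexes (3) there is a natural chain map
$$c'_W(T\otimes f_1\otimes\dots\otimes f_n)=T\otimes\Phi f_1\otimes\dots\otimes\Phi f_n .$$
By definition, $c'_{\mathcal H(G_2)}\circ\eta$ induces $HH_*(\Phi)$. Both $c$ and $c'$ give natural maps $H_*(G_1,\Phi^*W)\to H_*(G_2,W)$ that commute with connecting homomorphisms. They agree in degree $0$.

Choose an exact sequence $0\to W'\to W''\to W\to0$ with $W''$ projective. For $n\ge1$, the connecting map $H_n(G_2,W)\to H_{n-1}(G_2,W')$ is injective. Induction on $n$ shows that $c=c'$ on homology. ∎

### 2.5 Unramified twists

Let $G^1$ be the subgroup generated by the compact subgroups, and let $\chi$ be a character of $G/G^1$. The map $1\otimes f\mapsto\chi^{-1}f$ identifies $\chi\otimes\operatorname{ind}_{G_\sigma}^G\pi$ with $\operatorname{ind}_{G_\sigma}^G\pi$. Under this identification, twisting by $\chi$ acts on symbols and on $HH_*(G)$ as multiplication by the class function $\chi^{-1}$.

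The normalised functors differ by unramified twists of $M$ from
$$i(V)=\mathcal H_N\otimes_MV,\qquad r(V)=V_N,$$
where $\mathcal H_N$ denotes the right $N$-coinvariants of $\mathcal H$. It therefore suffices to prove (1), Theorem A(1) and Theorem B for these functors. We use them in §§3–5.

## 3. Proof of the decomposition (1)

Fix a cell $\sigma\subset Y$. We use two known results.

**Dat's idempotent** [D1, Proposition 2.2]. There is an invertible central element $z\in\mathcal D(L)$ such that
$$\varepsilon=z^{-1}e_{\bar U}e_U$$
is idempotent. It commutes with $\mathcal D(L)$, and $e_{\bar U}e_U\varepsilon=e_{\bar U}e_U$.

Since $\bar ULU$ is open, $e_{\bar U}fe_U$ lies in $\mathcal H(G_\sigma)$ for every $f\in\mathcal H(L)$. In particular, if $\rho=\mathcal H(L)e$ with $e$ idempotent, then $\varepsilon e$ is an idempotent of $\mathcal H(G_\sigma)$ and
$$I_\sigma\rho=\mathcal H(G_\sigma)\varepsilon e,\qquad Q_\rho=\mathcal H\varepsilon e .$$

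**Bernstein's second adjointness** [Be; Re, VI.9]. For a smooth left module $V$, put $\widehat V=\varprojlim_Ke_KV$, the limit over compact open subgroups. This is a $\mathcal D(G)$-module with $\mathcal H\widehat V=V$. Let ${}^\natural V\subset\widehat V$ consist of the vectors fixed by $N$ and by some open subgroup of $M$. Directly from the definitions,
$$\operatorname{Hom}_G(\mathcal H_Ne,V)=e\,{}^\natural V$$
for idempotents $e\in\mathcal H(M)$. Bernstein's theorem says that
$${}^\natural V\longrightarrow V_{\bar N},\qquad v\mapsto[e_{\bar U}v],\tag{4}$$
is an isomorphism. This map does not depend on the compact open subgroup $\bar U\subset\bar N$.

For a right module $V$, let $V^\natural$ be the space of vectors in its completion fixed by $\bar N$ and by some open subgroup of $M$. The same theorem says that $v\mapsto[ve_U]$ is an isomorphism $V^\natural\to V_N$.

For a right module $V$, let $p:V\varepsilon\to V_N$ be the projection. Define
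$$s:V_N\to V\varepsilon,\qquad s[ve_U]=ve_U\quad(v\in V^\natural).\tag{5}$$
The image lies in $V\varepsilon$ because $ve_U=ve_{\bar U}e_U$. Both maps are $L$-equivariant and natural in $V$, and $ps=1$. Taking $V=\mathcal H$ and tensoring with $\rho$ gives $G$-maps
$$p:Q_\rho\to\mathcal H_N\otimes_L\rho=i(\operatorname{ind}_L^M\rho),\qquad s:i(\operatorname{ind}_L^M\rho)\to Q_\rho .$$

**Proposition 3.** *The operator $t$ is well defined. For large $n$ we have $\ker t^n=\ker p$ and $\operatorname{im}t^n=\operatorname{im}s$. Hence (1) holds, $\nu_\rho=1-sp$, and $i(T)\oplus0=s\,i(T)\,p$.*

*Proof.* The choice of $a$ gives
$$aUa^{-1}\supset U,\qquad a\bar Ua^{-1}\subset\bar U,\qquad \bigcup_na^nUa^{-n}=N.$$
Therefore
$$e_{\bar U}e_U\,a\,e_U=e_{\bar U}\,a\,e_U=e_{\bar U}\,a\,e_{\bar U}e_U,$$
so $t$ preserves $\mathcal H\varepsilon$. It commutes with $L$ because $a$ is central in $M$.

We have $t^n\phi=\phi a^ne_U=\phi\,e_{a^nUa^{-n}}a^n$. A vector vanishes in $\mathcal H_N$ exactly when some compact open subgroup of $N$ averages it to zero. Hence $\ker p=\bigcup_n\ker t^n$. In $Q_\rho$, the kernel of $p$ is a direct summand and so is finitely generated. The union therefore stabilises.

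For $v\in\mathcal H^\natural$ we have $t(ve_U)=(va)e_U$. So on $\operatorname{im}s$ the operator $t$ corresponds to the action of $a$, and it is bijective there. It follows that $\operatorname{im}t^n=\operatorname{im}s$ for large $n$. ∎

In particular, $i$ preserves finitely generated projectives, and (1) does not depend on $a$.

## 4. Proof of Theorem A(1)

Let $W$ be a $G$-bimodule and put $\widehat W=\varprojlim e_KWe_K$. Let $W^\flat\subset\widehat W$ consist of the elements that are left $N$-invariant, right $\bar N$-invariant, and bi-invariant under some open subgroup of $M$. This is an $M$-bimodule.

### Step 1. Identification of $i^*W$ with $W^\flat$

Let $e,e'\in\mathcal H(M)$ be idempotents. An element $w\in eW^\flat e'$ defines a $G$-map
$$T_w:\mathcal H_Ne\to W_Ne'=W\otimes_G\mathcal H_Ne',\qquad[\phi]\mapsto[\phi\,w\,e_U].$$
Thus $T_w\in e(i^*W)e'$, and $w\mapsto T_w$ respects the $M$-actions.

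Apply (4) to the left module $W_Ne'$. It identifies $e(i^*W)e'$ with $e({}_{\bar N}W_N)e'$, where ${}_{\bar N}W_N$ denotes the coinvariants for $\bar N$ on the left and $N$ on the right. Under this identification, $T_w$ corresponds to $[e_{\bar U}we_U]$. But $w\mapsto[e_{\bar U}we_U]$ is the isomorphism (4) for the group $G\times G$ and its parabolic subgroup $P\times\bar P$. So $w\mapsto T_w$ is a natural isomorphism $W^\flat\cong i^*W$.

### Step 2. An averaging identity

Let $A_\sigma$ be the operator on $\widehat W$ that averages over conjugation by $G_\sigma$. It is the action of the Haar probability measure on the diagonal copy of $G_\sigma$ in $G\times G$.

**Lemma 4.** *For $w\in W^\flat$, the element $\varepsilon we_U$ lies in $W$, and*
$$A_\sigma(w)=A_\sigma(\varepsilon we_U).$$
*In particular, $A_\sigma(w)\in W$.*

*Proof.* Choose an idempotent $e\in\mathcal H(L)$ with $w=ewe$. Then
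$$\varepsilon we_U=(\varepsilon e)\,w\,(e_{\bar U}ee_U)\in\mathcal H\widehat W\mathcal H=W.$$

Write $u\equiv u'$ when $A_\sigma u=A_\sigma u'$. Invariance of Haar measure gives $\mu u\equiv u\mu$ for $\mu\in\mathcal D(G_\sigma)$ and $u\in\widehat W$. Using $e_Uw=w=we_{\bar U}$, we obtain
$$\varepsilon we_U=\varepsilon we_{\bar U}e_U\equiv we_{\bar U}e_U\varepsilon=we_{\bar U}e_U=we_U\equiv e_Uw=w.\qquad∎$$

### Step 3. The chain map

Define
$$c_W:\mathcal K_*(M;W^\flat)\to\mathcal K_*(G;W),\qquad\sigma\otimes w\mapsto\sigma\otimes A_\sigma(w).$$
The formula is $M$-equivariant, so it descends to coinvariants. It is natural in $W$.

If $\sigma'$ is a face of $\sigma$, then $G_\sigma\subset G_{\sigma'}$. In $\mathcal K_*(G;W)$ we therefore have
$$\sigma'\otimes A_\sigma w=\sigma'\otimes A_{\sigma'}A_\sigma w=\sigma'\otimes A_{\sigma'}w.\tag{6}$$
Hence $c_W$ is a chain map.

### Step 4. Its value on symbols

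We claim that
$$c_W[\sigma;\rho,T]=[\sigma;I_\sigma\rho,\ (1_W\otimes s)\circ T\circ p].\tag{7}$$
The maps $p$ and $s$ are natural in $\rho$. By (S1) we may therefore assume that $\rho=\mathcal H(L)e$ and $T=T_w$ with $w\in eW^\flat e$.

The element of $W(Q_\rho,Q_\rho)=\varepsilon eW\varepsilon e$ representing $(1_W\otimes s)T_wp$ is the value of this map at $\varepsilon e$. We have
$$T_w\,p(\varepsilon e)=[\varepsilon we_U]\in W_N .$$
By naturality, $1_W\otimes s$ is the map (5) for the right module $W$. The element $\varepsilon w=(\varepsilon e)w$ is smooth on the left, so it belongs to $W^\natural$. Formula (5) then gives $s[\varepsilon we_U]=\varepsilon we_U$.

The right side of (7) is therefore $\sigma\otimes\varepsilon we_U$. By Lemma 4 this equals $\sigma\otimes A_\sigma w$, which proves (7).

### Step 5. Conclusion

Since $ps=1$, cyclicity of the trace gives $\operatorname{tr}((1_W\otimes s)Tp)=\operatorname{tr}T$ in $W_{\operatorname{Ad}G}$. By (7) and (S3), the hypothesis of Lemma 2 holds. So $c_{\mathcal H}\circ\eta$ induces $i$. By (7) and Proposition 3, this chain map is $\widetilde{\mathbf I}$. ∎

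## 5. Proof of Theorem B

We use the standard fact that every $N$-orbit in $X$ meets $Y$ in exactly one point. Write
$$Q=\operatorname{ind}_{G_\sigma}^G\pi=\bigoplus_{\tau\in G\sigma}\pi_\tau .$$
Then $Q_N$ is the direct sum of the spaces $(\pi_\tau)_{N_\tau}\cong\pi_\tau^{N_\tau}$ over those $\tau\in G\sigma$ that lie in $Y$. Grouping these by $M$-orbits gives (2).

Let $W$ be an $M$-bimodule. For $T\in(r^*W)(Q,Q)=W(Q_N,Q_N)$, put
$$c_W[\sigma;\pi,T]=\sum_\tau[\tau;\pi_\tau^{N_\tau},T_{\tau\tau}],$$
with $\tau$ as in (2). The decomposition (2) is functorial in $\pi$. So the right side is linear in $T$ and has the trace property for morphisms of $G_\sigma$-representations. It therefore depends only on $\operatorname{tr}_\pi T$. It is also unchanged when $(\sigma,\pi)$ is replaced by $(g\sigma,g\pi)$. Thus $c_W$ is well defined, and it is natural in $W$.

Let $\sigma'$ be a face of $\sigma$, let $\pi'=\operatorname{ind}_{G_\sigma}^{G_{\sigma'}}\pi$, and let $\tau\mapsto\tau'$ be the $G$-map $G\sigma\to G\sigma'$ sending $\sigma$ to $\sigma'$. Then
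$$\pi'_\upsilon=\bigoplus_{\tau'=\upsilon}\pi_\tau\qquad(\upsilon\in G\sigma').$$
Suppose that $\upsilon\subset Y$ and $\tau'=\upsilon$. If $n\in N$ moves $\tau$ into $Y$, then $n\upsilon\subset Y$, and so $n\upsilon=\upsilon$. Hence the image of $\pi'_\upsilon$ in $Q_N$ is the direct sum of the $\pi_\tau^{N_\tau}$ over the cells $\tau\subset Y$ with $\tau'=\upsilon$. By (S1),
$$c_W[\sigma';\pi',T]=\sum_\tau[\tau';\operatorname{ind}_{M_\tau}^{M_{\tau'}}\pi_\tau^{N_\tau},T_{\tau\tau}],$$
again with $\tau$ as in (2). Multiply by $[\sigma:\sigma']=[\tau:\tau']$ and sum over $\sigma'$. By (S2), this gives $c_W\partial=\partial c_W$.

In degree $0$ we have $\sum_\tau\operatorname{tr}T_{\tau\tau}=\operatorname{tr}_{Q_N}T$. Lemma 2 completes the proof. ∎

## 6. Proof of Theorem A(2)

From now on the functors are normalised. We say that a class $\xi$ is *supported on* an open, closed, conjugation-invariant set $S$ if $1_S\xi=\xi$.

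By [De, Ca], each $g\in G$ lies in $\Omega_P$ for a unique pair $(P,M)$. Hence $G$ is the disjoint union of the sets $\Omega_P^G$ over standard $P$. Conjugation gives a bijection $G\times_M\Omega_P\to\Omega_P^G$. It is a homeomorphism onto an open set, because $1-\operatorname{Ad}m$ is invertible on $\operatorname{Lie}G/\operatorname{Lie}M$ for $m\in\Omega_P$.

The set $\Omega_G$ consists of the elements that are compact modulo the centre. We have
$$\Omega_G\cap G^1=G_c,\qquad\Omega_P\cap M^1=\varnothing\quad(P\ne G).\tag{8}$$

**Lemma 5.** *Let $P'=MN'$ be any parabolic subgroup with Levi factor $M$.*

*(a) For every locally constant class function $\varphi$ on $G$, we have $r_{P'}\circ\varphi=\varphi|_M\circ r_{P'}$.*

*(b) The map $1_{\Omega_P}r_{P'}:1_{\Omega_P^G}HH_*(G)\to1_{\Omega_P}HH_*(M)$ is bijective.*

*Proof.* Identify measures with functions, and put $\delta(m)=|\det(\operatorname{Ad}m|_{\operatorname{Lie}N'})|$. We use the description of $r_{P'}$ in [Ni] and [C2, §3]. It is induced by the $G$-map
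$$\gamma:C_c^\infty(G)\to\operatorname{Ind}_{P'}^G(\delta\otimes C_c^\infty(M)),\qquad
\gamma(f)(g)(m)=\delta(m)^{1/2}\int_{N'}f(g^{-1}mng)\,dn,$$
followed by Shapiro's isomorphism
$$H_*(G,\operatorname{Ind}_{P'}^G(\delta\otimes Z))\cong H_*(M,Z_{N'}).$$
Here $\operatorname{Ind}$ is unnormalised, and $Z$ may be any smooth $P'$-module.

Part (a), which is also in those papers, follows from $\varphi(mn)=\varphi(m)$.

For (b), the map $(n,m)\mapsto nmn^{-1}$ is a homeomorphism $N'\times\Omega_P\to\Omega_PN'$, and its Jacobian depends only on $m$. This has two consequences:

- $C_c^\infty(\Omega_P^G)=\operatorname{Ind}_{P'}^GC_c^\infty(\Omega_PN')$.
- Integration along $N'$ identifies the $\operatorname{Ad}N'$-coinvariants of $C_c^\infty(\Omega_PN')$ with $\delta\otimes C_c^\infty(\Omega_P)$.

On $C_c^\infty(\Omega_P^G)$, the map $1_{\Omega_P}\gamma$ is induced from this integration map, multiplied by the invertible function $\delta^{1/2}$. Shapiro's isomorphism now gives (b). ∎

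We also need the geometric lemma [BZ]. Let $P'=M'N'$ be a parabolic subgroup such that $M'$ and $M$ contain a common maximal split torus. The filtration of $r_{P'}i_P$ becomes a sum in Hochschild homology [C2, §2]:
$$r_{P'}i_P\xi=\sum_wi^{M'}_{M'\cap{}^wP}(\xi_w),\qquad
\xi_w=\operatorname{Ad}(w)\,r^M_{M\cap w^{-1}P'w}\,\xi .\tag{9}$$
Here $w$ runs over representatives of $P'\backslash G/P$ that normalise the torus.

Now let $\xi\in HH_*(M)_c$. By Lemma 5(a), each $\xi_w$ lies in the compact part, so it is fixed by all unramified twists. Parabolic induction to $M'$ commutes with twisting by characters of $M'$. Hence (9) shows that $r_{P'}i_P\xi$ is fixed by all unramified twists of $M'$. By §2.5, it is supported on $(M')^1$.

For $P'\ne G$, equation (8) and Lemma 5(b) give $1_{\Omega_{P'}^G}i_P\xi=0$. So $i_P\xi$ is supported on $\Omega_G$. The case $P'=G$ shows that it is also supported on $G^1$. Therefore $i_P\xi\in HH_*(G)_c$.

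By Theorem A(1) and Lemma 1, the restriction of $\Theta\widetilde{\mathbf I}$ to $C_*^M(Y)$ induces $1_{G_c}\,i$, which equals $i$ on the compact part. Finally,
$$\Theta\widetilde{\mathbf I}[\sigma;\rho]=\Theta[\sigma;I_\sigma\rho,1-\nu_\rho]=\mathbf I[\sigma;\rho].\qquad∎$$

## 7. When the correction vanishes

### Proof of Theorem A(3)

Suppose that $P$ is minimal. Dat [D1, (1.4)] proves that $Q_\rho\cong i(\operatorname{ind}_L^M\rho)$. Finitely generated representations are Noetherian, so the surjection $p$ between these isomorphic modules is injective. Thus $\nu_\rho=0$.

Now let $P$ be arbitrary and put $L^+=M\cap G_\sigma^+$. It suffices to show that $t$ is injective on $\mathcal H e_{\bar U}e_Ue_{L^+}$. We use the usual depth-zero wall-crossing argument.

Choose $x$ in the interior of $\sigma$, and let $x_u$, for $0\le u\le1$, be the segment from $x$ to $ax$. Along it, $N_{x_u}$ increases from $U$ to $aUa^{-1}$, while $M\cap G_{x_u}^+=L^+$ is constant. Put
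$$K_u=G_{x_u}^+N_{x_u},\qquad K'_u=G_{x_u}^+\bar N_{x_u}.$$
These groups are the preimages of the unipotent radicals of two opposite parabolic subgroups of the finite reductive quotient at $x_u$. We have $K_0=\bar UL^+U$. Choose $0=u_0<\dots<u_k=1$ to include all wall crossings. Then $K_{u_{j-1}}=K'_{u_j}$.

For opposite unipotent radicals $V',V$ in a finite reductive group $\Gamma$, right multiplication by $e_V$ is a bijection $\mathbb C[\Gamma]e_{V'}\to\mathbb C[\Gamma]e_V$ [HL, Theorem 2.4]. So right averaging over $N_{x_{u_j}}$ is a bijection
$$\mathcal He_{K_{u_{j-1}}}\to\mathcal He_{K_{u_j}}.$$
The composite of these maps is $\phi\mapsto\phi e_{aUa^{-1}}=t(\phi)a^{-1}$. Hence $t$ is injective on $\mathcal He_{K_0}$. ∎

For minimal $P$, equations (6) and (7) give $I_{\sigma'}\rho\cong\operatorname{ind}_{G_\sigma}^{G_{\sigma'}}I_\sigma\rho$ for each face $\sigma'$ of $\sigma$. So for $\mathrm{SL}_n$ the map $\mathbf I$ is the one proposed in [C1], and for $n=2$ we recover the main theorem of that paper.

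### Proof of Theorem A(4)

Take $P$ standard, and let $\psi_0,\dots,\psi_\ell$ be the simple affine roots. Since $P$ is not minimal, we may number them so that the gradient of $\psi_1$ is a root of $M$. Any $\ell$ of the gradients are linearly independent. So there is a vertex $x$ of the standard apartment with
$$\psi_j(x)=-1\quad\text{for all }j\ne1.$$
Form $L,U,\bar U$ and $\varepsilon$ at $x$.

Let $\mathcal I^+$ be the pro-unipotent radical of the standard Iwahori subgroup, and let $Z$ be the centre of $G$. Let $\chi$ be an affine generic character of $Z\mathcal I^+$. Such a character is nontrivial on the root groups of the $\psi_j$ and trivial on those of all other positive affine roots. By [GR, Proposition 9.3], the representation $\pi=\operatorname{ind}_{Z\mathcal I^+}^G\chi$ is irreducible and supercuspidal.

The groups $U\cap\mathcal I^+$ and $\bar U\cap\mathcal I^+$ are products of root groups of positive affine roots $\psi$ such that $\psi(x)\ge0$ and the gradient of $\psi$ is not a root of $M$. By the choice of $x$, no such $\psi$ is simple. So $\chi$ is trivial on both groups.

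Let $v\in\pi$ be $\chi$ extended by zero. The group $Z\mathcal I^+$ has an Iwahori decomposition with respect to $(\bar N,M,N)$. Hence a product $\bar uu$ with $\bar u\in\bar U$ and $u\in U$ lies in it exactly when $\bar u,u\in\mathcal I^+$. It follows that
$$(e_{\bar U}e_Uv)(1)=\int_{\bar U}\int_Uv(\bar uu)\,du\,d\bar u=\operatorname{vol}(\bar U\cap\mathcal I^+)\operatorname{vol}(U\cap\mathcal I^+)>0.$$
So $\varepsilon e\pi\ne0$ for some idempotent $e\in\mathcal H(L)$. Put $\rho=\mathcal H(L)e$.

The character of $\pi$ is a linear form on $HH_0(G)$. It sends $\operatorname{tr}_Q1$ to $\dim\operatorname{Hom}_G(Q,\pi)$. On $[x;I_x\rho]$ its value is $\dim\varepsilon e\pi>0$. On $i[x;\rho]$ its value is $\dim e\pi_{\bar N}=0$, by (4) and cuspidality. The two classes therefore differ. ∎

## 8. Proof of Theorem C

We first treat Hochschild homology. We use two further known results.

**Degree zero.** Theorem C(1) holds on $HH_0$. This is Clozel's formula, a consequence of Casselman's character formula and Kazhdan's density theorem; see [Cl, Proposition 1], [D2] and [He]. We need only the consequence that $i_P$ maps $1_{\Omega_P}HH_0(M)$ into $1_{\Omega_P^G}HH_0(G)$.

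**Detection by families.** Let $P'=M'N'$ be a standard parabolic subgroup and $\pi$ an irreducible tempered representation of $M'$. Consider the family $i_{P'}(\pi\otimes\chi)$ over the torus of unramified characters $\chi$ of $M'$. Through the generalised trace and the Hochschild–Kostant–Rosenberg map, it gives a map $\operatorname{ch}_{P',\pi}$ from $HH_n(G)$ to the algebraic $n$-forms on that torus.

These maps are jointly injective. This follows from [So, Theorem C(i)], whose virtual families are linear combinations of such families.

The map $\operatorname{ch}_{P',\pi}$ is induced by the functor of $G$-homomorphisms into the family [C2, §2]. By Frobenius reciprocity, it factors through $r_{P'}$.

### Contractions

Let $\lambda:G/G^1\to\mathbb C$ be additive, and let $E_\lambda$ be the representation
$$g\mapsto\begin{pmatrix}1&\lambda(g)\\0&1\end{pmatrix}.$$
Tensoring the left action on a bimodule $W$ with $E_\lambda$ gives an exact sequence
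$$0\to W\to E_\lambda\otimes W\to W\to0.$$
Let $\iota_\lambda:HH_n(G)\to HH_{n-1}(G)$ be its connecting map for $W=\mathcal H$. It has three properties.

- It commutes with class functions, since these act on the sequence by $\operatorname{Ad}G$-equivariant maps.
- We have $\iota_\lambda\, i_P=i_P\,\iota_{\lambda|_M}$. Indeed, $E_\lambda$ is trivial on $G^1$, so $(E_\lambda\otimes W)^\flat=E_\lambda\otimes W^\flat$. The map $c_W$ of §4 commutes with connecting maps, and normalising $i_P$ only inserts a class function.
- On Hochschild chains, $\iota_\lambda$ is, up to sign, contraction with the derivation $f\mapsto\lambda f$. The homomorphism $f\mapsto(\chi\mapsto(\pi\otimes\chi)(f))$ turns this derivation into differentiation along the invariant vector field defined by $\lambda$. So $\operatorname{ch}_{G,\pi}$ turns $\iota_\lambda$ into a nonzero multiple of interior product with that vector field.

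### Proof of C(1)

By Lemma 5, it suffices to prove that for $\xi\in1_{\Omega_P}HH_n(M)$,
$$(1-1_{\Omega_P^G})\,i_P\xi=0\qquad\text{and}\qquad1_{\Omega_P}r_{P'}i_P\xi=\xi,\tag{10}$$
where $P'$ has Levi factor $M$. These equalities say that $i_P$ is the inverse of the isomorphism in Lemma 5(b). Together with Lemma 5(a), they imply
$$\varphi\cdot i_P\xi=i_P(\varphi|_M\cdot\xi)\tag{11}$$
for every locally constant class function $\varphi$ on $G$.

The case $P=G$ is trivial. Assume that $P\ne G$ and, by induction on semisimple rank, that (10) and (11) hold inside every proper Levi subgroup.

Apply (9) to a proper parabolic subgroup $P'=M'N'$. By Lemma 5(a), the class $\xi_w$ is supported on $M'\cap{}^w\Omega_P$. This set is contained in the set $\Omega_{M'\cap{}^wP}$ formed in the group $M'$. So (11) for $M'$ applies to every term of (9). We use it twice.

First take $M'=M$ and $\varphi=1_{\Omega_P}$. The term indexed by $w$ is killed by $\varphi$ unless $\Omega_P\cap{}^w\Omega_P\ne\varnothing$. In that case $w$ normalises both $P$ and $M$, so $w\in M$ and the term is $\xi$. This proves the second equality in (10).

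Next take any proper $P'$ and $\varphi=(1-1_{\Omega_P^G})|_{M'}$. This function kills every term of (9). Put
$$\kappa=(1-1_{\Omega_P^G})\,i_P\xi.$$
By Lemma 5(a), $r_{P'}\kappa=0$. Hence $\operatorname{ch}_{P',\pi}\kappa=0$ for every proper $P'$.

It remains to consider $\operatorname{ch}_{G,\pi}$. For additive characters $\lambda_1,\dots,\lambda_n$ of $G/G^1$,
$$\iota_{\lambda_1}\cdots\iota_{\lambda_n}\kappa=(1-1_{\Omega_P^G})\,i_P\big(\iota_{\lambda_1|_M}\cdots\iota_{\lambda_n|_M}\xi\big).$$
This vanishes by the degree-zero case. So the $n$-form $\operatorname{ch}_{G,\pi}\kappa$ vanishes on all $n$-tuples of invariant vector fields, and is therefore zero. Joint injectivity gives $\kappa=0$, which completes the proof of (10).

Summing over standard $P$ gives Clozel's formula.

### Proof of C(2)

We follow Dat's degree-zero argument [D2]. Let $E$ be an idempotent in the Bernstein centre. Bernstein blocks are stable under unramified twists. So by §2.5, $E$ commutes with multiplication by every function on $G/G^1$.

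We show by induction on semisimple rank that $E$ commutes with $1_{\Omega_G}$. For proper $P=MN$, there is an idempotent $E_M$ in the Bernstein centre of $M$ with
$$r_PE=E_Mr_P,\qquad Ei_P=i_PE_M .$$
The function $1_{\Omega_P}$ is the product of a function on $M/M^1$ and the characteristic function of the elements that are compact modulo the centre of $M$. By induction, it commutes with $E_M$.

By C(1), $E$ therefore commutes with $1_{\Omega_P^G}$ for every proper $P$. Hence it commutes with
$$1_{\Omega_G}=1-\sum_{P\ne G\ \mathrm{standard}}1_{\Omega_P^G},$$
and so with $1_{G_c}=1_{G^1}1_{\Omega_G}$.

### Cyclic homology

The operators in Theorem C are compatible with Connes' exact sequence, and Lemma 5(a) also holds in cyclic homology [C2]. The periodicity operator vanishes on the noncompact part [HN, Sc]. So that part of cyclic homology is the image of the noncompact part of Hochschild homology, and C(1) holds there.

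On the compact part, Lemma 5(a) and (8) show that both sides of C(1) are zero for $P\ne G$ and the identity for $P=G$. The deduction of C(2) from C(1) is unchanged. ∎

## References

[BB] P. Blanc, J.-L. Brylinski, *Cyclic homology and the Selberg principle*, J. Funct. Anal. 109 (1992).

[Be] J. Bernstein, *Second adjointness for representations of reductive p-adic groups*, preprint (1987).

[BK] R. Bezrukavnikov, D. Kazhdan, *Geometry of second adjointness for p-adic groups*, arXiv:1112.6340.

[BZ] I. N. Bernstein, A. V. Zelevinsky, *Induced representations of reductive p-adic groups I*, Ann. Sci. École Norm. Sup. 10 (1977).

[C1] T. Crisp, *Parahoric induction and chamber homology for SL₂*, J. Lie Theory 25 (2015), 657–676; arXiv:1301.0497.

[C2] T. Crisp, *Restriction to compact subgroups in the cyclic homology of reductive p-adic groups*, arXiv:1301.0487.

[Ca] W. Casselman, *Characters and Jacquet modules*, Math. Ann. 230 (1977).

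[Cl] L. Clozel, *Orbital integrals on p-adic groups: a proof of the Howe conjecture*, Ann. of Math. 129 (1989).

[CMO] T. Crisp, E. Meir, U. Onn, *A variant of Harish-Chandra functors*, arXiv:1607.04486.

[D1] J.-F. Dat, *Finitude pour les représentations lisses de groupes p-adiques*, J. Inst. Math. Jussieu 8 (2009); arXiv:math/0607405.

[D2] J.-F. Dat, *Quelques propriétés des idempotents centraux des groupes p-adiques*, J. Reine Angew. Math. 554 (2003).

[De] P. Deligne, *Le support du caractère d'une représentation supercuspidale*, C. R. Acad. Sci. Paris 283 (1976).

[GR] B. Gross, M. Reeder, *Arithmetic invariants of discrete Langlands parameters*, Duke Math. J. 154 (2010).

[He] X. He, *Cocenters of p-adic groups, II: Induction map*, Adv. Math. 345 (2019).

[HL] R. Howlett, G. Lehrer, *On Harish-Chandra induction and restriction for modules of Levi subgroups*, J. Algebra 165 (1994).

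[HN] N. Higson, V. Nistor, *Cyclic homology of totally disconnected groups acting on buildings*, J. Funct. Anal. 141 (1996).

[KT] S. Kato, K. Takano, *Subrepresentation theorem for p-adic symmetric spaces*, Int. Math. Res. Not. (2008).

[La] N. Lagier, *Terme constant de fonctions sur un espace symétrique réductif p-adique*, J. Funct. Anal. 254 (2008).

[Ni] V. Nistor, *Higher orbital integrals, Shalika germs, and the Hochschild homology of Hecke algebras*, Int. J. Math. Math. Sci. 26 (2001); arXiv:math/0008133.

[Re] D. Renard, *Représentations des groupes réductifs p-adiques*, Cours Spécialisés 17, SMF (2010).

[Sc] P. Schneider, *The cyclic homology of p-adic reductive groups*, J. Reine Angew. Math. 475 (1996).

[So] M. Solleveld, *Hochschild homology of reductive p-adic groups*, J. Noncommut. Geom. 18 (2024); arXiv:2203.06435.
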